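\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fh}{\mathfrak h}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}

\title{\bf The K\"ahler-Ricci flow on K\"ahler manifolds with $k$-positive traceless bisectional curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Since R. Hamilton's 1982 paper on three-manifolds \cite{Ha1}, convergence theorems for the Ricci flow have usually started from a curvature condition that the flow preserves. Hamilton \cite{Ha2} established such invariance for positive curvature operator, and H. Chen \cite{HC} for 2-positive curvature operator. Bando \cite{Ba} and Mok \cite{Mok} treated the bisectional curvature of a K\"ahler metric. Wilking \cite{Wil} later gave a unified construction of invariant conditions.

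On a compact K\"ahler manifold $X$ of dimension $n$, the curvature defines a symmetric bilinear form $\cR$ on real $(1,1)$ forms. This is the bisectional curvature operator, also called the K\"ahler curvature operator. Its restriction $\cS$ to traceless forms is the traceless bisectional curvature operator. Either one is called $k$-positive if the sum of its $k$ lowest eigenvalues is positive. The condition becomes weaker as $k$ grows, and it is weaker for $\cS$ than for $\cR$.

Phong and Sturm \cite{PS} for $n=2$, and X. X. Chen and H. Li \cite{CL} for all $n$, proved that the K\"ahler-Ricci flow preserves the 2-positivity of $\cS$. Chen and Li also showed that this condition forces positive orthogonal bisectional curvature, and that the flow subconverges to a soliton. By later work of X. X. Chen \cite{Ch} and Gu and Zhang \cite{GZ}, such a manifold is biholomorphic to $\CP^n$.

For $k\geq3$ the orthogonal bisectional curvature can be negative. Apart from work in dimensions three and four \cite{NWZ}, the results we know of are cohomological or assume an equation on the metric. Petersen and Wink \cite{PW} proved that $X$ has the real cohomology of $\CP^n$ if $\cR$ is $(3-\frac2n)$-positive. Wink \cite{Wi} recently raised this threshold to $4-\frac2{n-1}$ for $n\geq6$ (and by a further unspecified $\varepsilon_n>0$), and conjectured that $n$-positivity suffices. For K\"ahler-Einstein metrics, thresholds linear in $n$ are known \cite{PW,BNPSW}.

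Our first result determines the complex structure, for a range of $k$ which is unbounded in $n$.

\begin{theo}\label{main}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq5$. Assume one of the following.
\begin{enumerate}
\item $\cS$ is $4$-positive.
\item $\cS$ is $2m$-positive for an integer $m$ with $m^3\leq n$, and $\cR$ is $\frac{3n}8$-positive.
\end{enumerate}
If $n$ is even, then $X$ is biholomorphic to $\CP^n$. If $n$ is odd, then $X$ is biholomorphic to $\CP^n$ or to the smooth quadric $Q^n$. In particular, this conclusion holds whenever $\cR$ is $2\lfloor n^{1/3}\rfloor$-positive.
\end{theo}

The second case rests on a vanishing theorem which replaces the bounded thresholds of \cite{PW,Wi} by a linear one.

\begin{theo}\label{hodge}
Let $X$ be a compact K\"ahler manifold of dimension $n\geq3$. If $\cR$ is $\frac{3n}8$-non-negative, then every harmonic form is parallel. If moreover $\cR$ is $\frac{3n}8$-positive at one point, then $X$ has the Hodge numbers of $\CP^n$.
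\end{theo}

\begin{rem}\label{remark}
The number $\frac{3n}8$ exceeds $4$ for $n\geq11$. Linear growth is optimal, since $\CP^1\times\CP^{n-1}$ has $(2n-1)$-positive $\cR$, but we do not reach the constant conjectured by Wink. For all $n$ outside a set of density zero, the condition $m^3\leq n$ in Theorem \ref{main} can be relaxed to $m^2+7m-5\leq n$. We do not know whether an odd-dimensional quadric carries a metric as in Theorem \ref{main}. Its symmetric metric is not an example.
\end{rem}

Theorem \ref{main} extends the convergence theorem of \cite{CL} beyond 2-positivity.

\begin{cor}\label{conv}
Let $\omega$ satisfy either assumption of Theorem \ref{main}. After $\omega$ is multiplied by a suitable constant, the normalized K\"ahler-Ricci flow starting from it converges in the Cheeger-Gromov sense to the symmetric metric of $\CP^n$ or $Q^n$. If $n$ is even, the limit is the Fubini-Study metric, and $\cS$ is positive for all large $t$.
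\end{cor}

This convergence does not come from invariance of the hypothesis. The invariance theorem of \cite{CL} becomes false when $2$ is replaced by $k$.

\begin{theo}\label{example}
Let $k$ be an integer with $3\leq k\leq n-1$. There is a K\"ahler metric on $\CP^n$ whose $\cS$ is $k$-non-negative, and $k$-positive away from one point, such that along the K\"ahler-Ricci flow $\cS$ fails to be $k$-non-negative for all small $t>0$. There is also a K\"ahler metric on $\CP^n$ with $3$-positive $\cR$ and a negative orthogonal bisectional curvature.
\end{theo}

The proof of Theorem \ref{hodge} follows Wink's idea \cite{Wi} of correcting the Bochner term by expressions which the Bianchi identity annihilates. He found such a correction for $(n-1,1)$ forms by using a normal form. We build one in every bidegree from the moment map and the uncertainty inequality.

The first case of Theorem \ref{main} follows quickly from the characterization of quadrics in \cite{Mi,DH}, much as in the study of positivity of $\Lambda^2T_X$ in \cite{LOY}. In the second case the main step is to show that all rational curves of low degree have the same degree. For this we apply Grothendieck-Riemann-Roch to the curves through a point, as Araujo and Castravet do in \cite{AC}. The way bounded splitting types enter is in the spirit of Barth and Van de Ven \cite{BV}. We finish with the divisibility argument of Libgober and Wood \cite{LW}.

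\section{Basic K\"ahler geometry}

\subsection{Notations}

All manifolds are connected. The curvature of $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ is
\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}+g^{p\bar q}\,\partial_kg_{i\bar q}\,\partial_{\bar l}g_{p\bar j}.
\end{equation}
It is symmetric in $i,k$ and in $j,l$; this is the Bianchi identity. We write $R$ for the scalar curvature and $c_i$ for the Chern classes of $X$. The \emph{degree} of a curve or $1$-cycle $C$ is $c_1\cdot C$.

\subsection{The K\"ahler-Ricci flow}

If $[\omega]=[\mathrm{Ric}(\omega)]$, the normalized flow $\partial_tg_{i\bar j}=g_{i\bar j}-R_{i\bar j}$ exists for all time \cite{Ca}. It differs from $\partial_tg_{i\bar j}=-R_{i\bar j}$ by a rescaling of space and time, which does not affect our sign conditions. Along the latter flow, in an evolving unitary frame,
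\begin{equation}\label{evol}
\begin{split}
\partial_tR_{i\bar jk\bar l}&=\Delta R_{i\bar jk\bar l}+F_{i\bar jk\bar l},\\
F_{i\bar jk\bar l}&=R_{i\bar jp\bar q}R_{q\bar pk\bar l}-R_{i\bar pk\bar q}R_{p\bar jq\bar l}+R_{i\bar lp\bar q}R_{q\bar pk\bar j},
\end{split}
\end{equation}
where $\Delta=\frac12(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$.

\section{The traceless bisectional curvature operator}

\subsection{Definition and the Bochner formula}

Fix a unitary basis of $V=T^{1,0}_xX$. Identify real $(1,1)$ forms with the space $\fh$ of Hermitian matrices, with $|\xi|^2=\tr\xi^2$. Then
\[
\cR(\xi,\eta)=R_{i\bar jk\bar l}\,\xi_{ij}\eta_{kl},
\]
and $\cS$ is the restriction of $\cR$ to the traceless matrices $\fh_0$.

\begin{defi}
Let $\cA$ be a symmetric bilinear form on a Euclidean space, with eigenvalues $\lambda_1\leq\lambda_2\leq\cdots$ and orthonormal eigenvectors $\xi_\nu$. For real $k\geq1$ and $r=\lceil k\rceil$, put
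\[
\Sigma_k(\cA)=\lambda_1+\dots+\lambda_{r-1}+(k-r+1)\lambda_r .
\]
We call $\cA$ \emph{$k$-positive} if $\Sigma_k(\cA)>0$, and \emph{$k$-non-negative} if $\Sigma_k(\cA)\geq0$. For a quadratic form $Q$ we write $\cA[Q]=\sum_\nu\lambda_\nu Q(\xi_\nu)$. This is the trace of the product of the two associated operators.
\end{defi}

For an integer $k$, $\Sigma_k(\cA)$ is the least trace of $\cA$ on a $k$-dimensional subspace. The next lemma is the weight principle of \cite{PW}.

\begin{lem}\label{weight}
Suppose that $0\leq Q\leq c\,|\cdot|^2$ and $\tr Q\geq kc$, where $c>0$. If $\cA$ is $k$-non-negative, then $\cA[Q]\geq c\,\Sigma_k(\cA)$.
\end{lem}

\begin{proof}
Since $\lambda_r\geq0$,
\[
\cA[Q]=\lambda_r\tr Q+\sum_\nu(\lambda_\nu-\lambda_r)Q(\xi_\nu)\geq ck\lambda_r+c\sum_{\nu<r}(\lambda_\nu-\lambda_r).\qedhere
\]
\end{proof}

From now on $\lambda_\nu,\xi_\nu$ refer to $\cR$. We have
\begin{equation}\label{bianchi}
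\sum_\nu\lambda_\nu(\xi_\nu)_{ij}(\xi_\nu)_{kl}=R_{j\bar il\bar k},
\end{equation}
which is symmetric in $j,l$ and in $i,k$. Hence for every $\mu\in\fh$,
\begin{equation}\label{swap}
\cR\big[(\tr\mu\xi)^2\big]=\cR\big[\tr(\mu\xi\mu\xi)\big],
\end{equation}
where the brackets contain quadratic forms in $\xi$.

The metric identifies $(p,q)$ forms with $\Lambda^pV^*\otimes\Lambda^qV$. Let $a(\xi)$ be the derivation induced by $\xi$ on $\Lambda^qV$, and $b(\xi)$ the one induced by $\xi^t$ on $\Lambda^pV^*$. Then $D=a-b$ is the natural representation of $\mathfrak{gl}(V)$, and $D(\xi)$ is Hermitian for $\xi\in\fh$. Put $A_\varphi(\xi)=|D(\xi)\varphi|^2$. For a harmonic $(p,q)$ form $\varphi$, the Bochner formula \cite[Proposition 1.6]{PW} gives
\begin{equation}\label{bochner}
\int_X\big(|\nabla\varphi|^2+c_0\,\cR[A_\varphi]\big)\,\omega^n=0,
\end{equation}
with a constant $c_0>0$ depending only on conventions.

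Let $N=p+q$. Each eigenvalue of $D(\xi)$ is a signed sum of at most $N$ eigenvalues of $\xi$, with distinct indices. This gives the first of the relations
\begin{equation}\label{casimir}
A_\varphi(\xi)\leq N|\xi|^2|\varphi|^2,\qquad \tr A_\varphi=\big(N(n+1)-p^2-q^2\big)|\varphi|^2 .
\end{equation}
The second holds for primitive $\varphi$. It is the value of the Casimir operator \cite[Proposition 3.2]{PW}.

\subsection{Geometric consequences of $k$-positivity}

The first proposition is essentially contained in \cite{PW}.

\begin{prop}\label{pp}
Let $n\geq2$ and let $\cS$ be $k$-positive. If $1\leq p\leq n/2$ and $k\leq n+1-p$, then every primitive harmonic $(p,p)$ form vanishes. If $k\leq n$, then $c_1$ is a positive multiple of $[\omega]$, so $X$ is Fano.
\end{prop}

\begin{proof}
On $(p,p)$ forms $D(I)=0$, so $\cR[A_\varphi]=\cS[A_\varphi|_{\fh_0}]$. By (\ref{casimir}), $A_\varphi\leq2p|\varphi|^2|\cdot|^2$ and $\tr A_\varphi=2p(n+1-p)|\varphi|^2$. Lemma \ref{weight} and (\ref{bochner}) give the first claim.

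For $k\leq n$ we get $h^{1,1}=1$, so $c_1$ is a multiple of $[\omega]$. Taking $\mu=I$ in (\ref{swap}) gives $\tr\cR=\cR(I,I)=R$. Thus $0<\tr\cS=(1-\frac1n)R$, and the multiple is positive.
\end{proof}

\begin{prop}\label{curves}
Let $\cS$ be $2m$-positive, where $m$ is an integer with $2m<n$. Let $f:\CP^1\to X$ be holomorphic and nonconstant, and put $\ell=\deg f^*T_X$. Then $\ell\geq n+2-m$. If $\ell\leq n+1$, then $h^0(f^*\Omega_X)\leq m-1$.
\end{prop}

\begin{proof}
Let $v,w_1,\dots,w_m\in V$ be orthonormal. The $2m$ matrices
\[
(vw_i^*+w_iv^*)/\sqrt2,\qquad \sqrt{-1}\,(vw_i^*-w_iv^*)/\sqrt2
\]
are orthonormal and traceless. The trace of $\cS$ on their span is $2\sum_iR(v,\bar v,w_i,\bar w_i)$, which is therefore positive.

Let $T\subset f^*T_X$ be the line subbundle containing the image of $df$. Then $\deg T\geq2$. Write $f^*T_X/T=\bigoplus\cO(a_i)$ with $a_1\leq\dots\leq a_{n-1}$. With its quotient metric, $\bigoplus_{i\leq m}\cO(a_i)$ is pointwise a subspace of $T^\perp$. Curvature increases in holomorphic quotients, so this bundle has positive degree:
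\[
a_1+\dots+a_m\geq1 .
\]
Hence $a_m\geq1$ and $\ell\geq3+(n-1-m)a_m\geq n+2-m$.

If $a_m\geq2$, the same estimate gives $\ell\geq2n-2m+1>n+1$. So $\ell\leq n+1$ forces $a_m=1$. In that case $h^0(f^*\Omega_X)=\sum_{i\leq m}(1-a_i)\leq m-1$.
\end{proof}

\section{Proof of Theorem \ref{hodge}}

We start with an algebraic lemma. For $\eta\in\fh$, set
\[
\alpha(\eta)=2a(\eta)-\tr\eta,\qquad \beta(\eta)=2b(\eta)-\tr\eta,
\]
so that $D=\frac12(\alpha-\beta)$. We write $\|\cdot\|_s$ for the Schatten norms.

\begin{lem}\label{fermi}
The operator norms of $\alpha(\eta)$ and $\beta(\eta)$ are at most $\|\eta\|_1$. If $T$ is any complex $n\times n$ matrix and $\eta_\nu=T\xi_\nu T^*$, then
\[
\sum_\nu\lambda_\nu\,\alpha(\eta_\nu)^2=\sum_\nu\lambda_\nu\,\beta(\eta_\nu)^2=\Big(\sum_\nu\lambda_\nu\tr\eta_\nu^2\Big)\mathrm{Id}.
\]
\end{lem}

\begin{proof}
If $\eta$ has eigenvalues $x_i$, those of $\alpha(\eta)$ and $\beta(\eta)$ have the form $\sum\pm x_i$. This proves the first claim.

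Let $\varepsilon_i$ and $\iota_i$ be exterior multiplication and contraction. Then $a(\eta)=\eta_{ij}\varepsilon_i\iota_j$ and
\[
a(\eta)^2=a(\eta^2)-\eta_{ij}\eta_{kl}\,\varepsilon_i\varepsilon_k\iota_j\iota_l .
\]
By (\ref{bianchi}), the tensor $\sum\lambda_\nu(\eta_\nu)_{ij}(\eta_\nu)_{kl}$ is symmetric in $j,l$. So the last term disappears in the weighted sum. Contracting the same symmetry gives
\[
\sum\lambda_\nu\eta_\nu^2=\sum\lambda_\nu(\tr\eta_\nu)\eta_\nu,\qquad \sum\lambda_\nu\tr\eta_\nu^2=\sum\lambda_\nu(\tr\eta_\nu)^2 .
\]
Now expand $\alpha(\eta)^2=4a(\eta)^2-4(\tr\eta)a(\eta)+(\tr\eta)^2$. In the weighted sum the first two terms cancel. The transposed matrices have the same symmetry, so the argument applies to $\beta$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge}]
Fix a point and a primitive $(p,q)$ form $\varphi$ there, with $|\varphi|=1$ and $1\leq N=p+q\leq n$. We shall replace $A_\varphi$ by a form $Q$ to which Lemma \ref{weight} applies. There are three steps.

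\medskip
(1) \emph{Auxiliary forms.} Define $\mu\in\fh$ by $\tr(\mu\xi)=\langle D(\xi)\varphi,\varphi\rangle$, and choose the basis so that $\mu=\mathrm{diag}(\mu_i)$. Taking for $\xi$ a rank one projection, the sign of $\mu$, and the identity, we find
\begin{equation}\label{mu}
|\mu_i|\leq1,\qquad \sum\mu_i^2\leq\sum|\mu_i|\leq N,\qquad \sum\mu_i=q-p .
\end{equation}
With sums over ordered pairs $(i,j)$, put
\[
\rho(\xi)=(\tr\mu\xi)^2,\quad
\sigma(\xi)=\sum_{\mu_i\mu_j>0}\mu_i\mu_j|\xi_{ij}|^2,\quad
\kappa(\xi)=\sum_{\mu_i\mu_j<0}|\mu_i\mu_j|\,|\xi_{ij}|^2 .
\]
Let $T=\mathrm{diag}(\tau_i)$, where $\tau_i=\sqrt{\mu_i}$ if $\mu_i\geq0$ and $\tau_i=\sqrt{-1}\sqrt{|\mu_i|}$ otherwise. Put $\xi_+=T\xi T^*$, $\xi_-=T^*\xi T$ and
\[
\Theta(\xi)=\frac14\sum_\pm\big(|\alpha(\xi_\pm)\varphi|^2+|\beta(\xi_\pm)\varphi|^2\big).
\]
We have $\tr(\mu\xi\mu\xi)=\sigma-\kappa$ and $\tr\xi_\pm^2=\sigma+\kappa$. So (\ref{swap}) and Lemma \ref{fermi} give
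\begin{equation}\label{null}
\cR[\rho-\sigma+\kappa]=0,\qquad \cR[\Theta-\sigma-\kappa]=0 .
\end{equation}
H\"older's inequality gives $\|\xi_\pm\|_1^2\leq\|T\|_4^4|\xi|^2=(\sum\mu_i^2)|\xi|^2$. By Lemma \ref{fermi} and (\ref{mu}),
\begin{equation}\label{theta}
0\leq\Theta(\xi)\leq N|\xi|^2 .
\end{equation}

(2) \emph{The uncertainty inequality.} We claim that
\begin{equation}\label{unc}
A_\varphi-\rho\geq0,\qquad (A_\varphi-\rho)\,\Theta\geq\kappa^2
\end{equation}
at every $\xi\in\fh$. Put
\[
\eta=\tfrac12(\xi_+-\xi_-),\qquad u=D(\xi)\varphi-(\tr\mu\xi)\varphi,\qquad w=D(\eta)\varphi .
\]
Then $|u|^2=A_\varphi(\xi)-\rho(\xi)$. Also
\[
w=\tfrac14\big(\alpha(\xi_+)-\beta(\xi_+)-\alpha(\xi_-)+\beta(\xi_-)\big)\varphi,
\]
so $|w|^2\leq\Theta(\xi)$ by convexity. Since $D$ is a representation and $\langle w,\varphi\rangle$ is real,
\[
|\tr(\mu[\xi,\eta])|=|\langle[D(\xi),D(\eta)]\varphi,\varphi\rangle|=2|\mathrm{Im}\langle w,u\rangle|\leq2|u||w| .
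\]
On the other hand $\eta_{ij}=\sqrt{-1}\,\mathrm{Im}(\tau_i\bar\tau_j)\,\xi_{ij}$. Hence
\[
\tr(\mu[\xi,\eta])=\sum_{i,j}(\mu_j-\mu_i)\eta_{ij}\xi_{ji}
=\sqrt{-1}\sum_{\mu_i\mu_j<0}(|\mu_i|+|\mu_j|)\sqrt{|\mu_i\mu_j|}\;|\xi_{ij}|^2 .
\]
The last sum is at least $2\kappa(\xi)$, which proves (\ref{unc}).

\medskip
(3) \emph{The corrected form.} Define
\[
Q=A_\varphi-0.51\,(\rho-\sigma+\kappa)+0.09\,(\Theta-\sigma-\kappa).
\]
By (\ref{null}), $\cR[Q]=\cR[A_\varphi]$. Regrouping gives
\[
Q=\big(A_\varphi-\rho+0.09\,\Theta-0.6\,\kappa\big)+0.49\,\rho+0.42\,\sigma .
\]
The bracket is non-negative by (\ref{unc}) and the inequality of arithmetic and geometric means. Using (\ref{casimir}), (\ref{theta}) and $\sigma\leq|\cdot|^2$, we obtain
\[
0\leq Q\leq A_\varphi+0.09\,\Theta+0.42\,\sigma\leq(1.09N+0.42)\,|\cdot|^2 .
\]
Each form $|\xi_{ij}|^2$ has trace $1$ on $\fh$. So (\ref{mu}) gives
\[
\tr\rho\leq N,\qquad \tr(\sigma-\kappa)=(p-q)^2,\qquad \tr(\sigma+\kappa)\leq N^2 .
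\]
Since $p^2+q^2=\frac12(N^2+(p-q)^2)$ and $\tr\Theta\geq0$,
\begin{align*}
\tr Q&\geq N(n+1)-\tfrac12N^2-\tfrac12(p-q)^2+0.51\big((p-q)^2-N\big)-0.09N^2\\
&\geq N(n+0.49-0.59N).
\end{align*}
The function $N(n+0.49-0.59N)-\frac{3n}8(1.09N+0.42)$ is concave in $N$. It equals $0.43375\,n-0.1$ at $N=1$ and $0.00125\,n^2+0.3325\,n$ at $N=n$. It is therefore positive on $[1,n]$. When $\cR$ is $\frac{3n}8$-non-negative, Lemma \ref{weight} now yields
\[
\cR[A_\varphi]\geq\Sigma_{3n/8}(\cR)\,|\varphi|^2
\]
for all primitive forms of pure type and positive degree.

By (\ref{bochner}), every such harmonic form is parallel, and it vanishes if $\Sigma_{3n/8}(\cR)>0$ somewhere. The Hodge and Lefschetz decompositions complete the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following known facts about a Fano manifold $X$ of dimension $n$.

\begin{itemize}
\item[(A)] (Mori \cite{Mo}.) $X$ contains a rational curve. Every rational curve is numerically equivalent to a sum of rational curves of degree at most $n+1$.

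\item[(B)] (Unsplit families \cite[II.2, II.5, IV.2]{Ko}.) Suppose a rational curve of degree $\ell$ is not numerically equivalent to a sum of two or more rational curves. Then there are an irreducible projective variety $M$ with $\dim M\geq\ell+n-3$, a $\CP^1$-bundle $U\to M$, and a morphism $e:U\to X$ which maps each fibre birationally onto a curve of degree $\ell$. Given two distinct points of $X$, only finitely many fibres have an image containing both.

\item[(C)] (Tian and Zong \cite[Theorem 1.3]{TZo}.) Every $1$-cycle on $X$ is rationally equivalent to an integral combination of rational curves. Their theorem applies because $X$ is rationally connected \cite[V.2]{Ko}.

\item[(D)] (Libgober and Wood \cite{LW}.) The number $c_1c_{n-1}$ is determined by the Hodge numbers. If these are the Hodge numbers of $\CP^n$, it equals $\frac12n(n+1)^2$.

\item[(E)] (Miyaoka \cite{Mi}, Dedieu and H\"oring \cite{DH}.) If every rational curve has degree at least $n$, then $X$ is $\CP^n$ or $Q^n$.
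\end{itemize}

The main step involves only the traceless operator.

\begin{prop}\label{same}
Let $m\geq3$ be an integer with $n\geq m^2+7m-5$, and let $\cS$ be $2m$-positive. Then there is an integer $\delta$ with $0\leq\delta\leq m-1$ such that $n+1-\delta$ divides the degree of every $1$-cycle on $X$.
\end{prop}

\begin{proof}
Since $2m\leq n/2+1$, Proposition \ref{pp} shows that $X$ is Fano and that $h^{p,p}=1$ for $0\leq p\leq n$. Hence $\ch(\Omega_X)=\Phi(c_1)$ for a real polynomial $\Phi$ with $\Phi(0)=n$.

By (A), (C) and Proposition \ref{curves}, it suffices to show that all rational curves of degree at most $n+1$ have the same degree. Let $\ell=n+1-\delta$ be the degree of one of them, so that $0\leq\delta\leq m-1$. We show in four steps that $\Phi$ determines $\ell$.

\medskip
(1) \emph{A large family with constant cohomology.} Every rational curve has degree at least $n+2-m>\frac12(n+1)$, so (B) applies. Choose $x\in e(U)$ and an irreducible component $Z$ of $e^{-1}(x)$. Then $\dim Z\geq\ell-2$. The $\CP^1$-bundle $U\times_MZ\to Z$ has a tautological section, which is mapped to $x$. By (B), the map $U\times_MZ\to X$ has finite fibres over $X\setminus\{x\}$.

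There is a map of vector bundles $E_0\to E_1$ on $Z$ which computes the cohomology of $e^*\Omega_X$ along the fibres, compatibly with base change. Let $r_0$ be the largest dimension of its kernel at a point, and $r_1$ the dimension of the cokernel at such a point. Proposition \ref{curves} and Riemann-Roch on $\CP^1$ give
\[
r_0\leq m-1,\qquad r_1=r_0-(n-\ell)\leq m-\delta .
\]
The set where the kernel has dimension $r_0$ is a nonempty determinantal locus. Its codimension in $Z$ is therefore at most $r_0r_1$. Let $B$ be a projective resolution of one of its components, and put $d=\dim B$. Then
\begin{equation}\label{dim}
d+2\geq n+1-\delta-(m-1)(m-\delta)\geq n+1-m(m-1)\geq8m-4 .
\end{equation}
Let $\pi:W\to B$ be the induced $\CP^1$-bundle and $B_0\subset W$ its tautological section. The induced map $e:W\to X$ is generically finite onto its image and contracts $B_0$. The sheaves $K_i=R^i\pi_*e^*\Omega_X$ are vector bundles of rank $r_i$, for $i=0,1$.

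\medskip
(2) \emph{Grothendieck-Riemann-Roch.} The class $h=e^*c_1/\ell$ has degree $1$ on the fibres of $\pi$. So $h=[B_0]+L$ with $L\in H^2(B,\mathbb R)$, where we omit $\pi^*$. Since $h$ restricts to zero on $B_0$, the normal bundle of $B_0$ has first Chern class $-L$. Hence $c_1(T_\pi)=2[B_0]+L$. From $h\cdot[B_0]=0$ we get
\[
h^2=hL,\qquad h\cdot c_1(T_\pi)=hL,\qquad \int_BL^d=\int_Wh^{d+1}>0 .
\]
Moreover $\pi_*h=1$ and $\pi_*\mathrm{td}(T_\pi)=1$. Therefore
\[
\ch K_0-\ch K_1=\pi_*\big(\Phi(\ell h)\,\mathrm{td}(T_\pi)\big)=\Psi(L),
\]
where $\Psi$ is the power series
\begin{equation}\label{psi}
\Psi(t)=n+\frac{\Phi(\ell t)-n}{1-\exp(-t)}=\sum_{i\geq0}\psi_i\frac{t^i}{i!} .
\end{equation}

(3) \emph{$\Phi$ agrees to high order with a short exponential sum.} In terms of total Chern classes, step (2) says that $\psi_0=r_0-r_1$ and
\[
c(K_0)=\Gamma(L)\,c(K_1),\qquad \Gamma(t)=\exp\sum_{i\geq1}(-1)^{i-1}\psi_i\frac{t^i}i .
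\]
For $j=0,1$ define
\[
P_j(t)=\sum_{i=0}^{r_j}t^i\,\frac{\int_Bc_i(K_j)L^{d-i}}{\int_BL^d}.
\]
Multiply the part of degree $2i$ of the identity above by $L^{d-i}$ and integrate. This gives $P_0\equiv\Gamma P_1\pmod{t^{d+1}}$. Factor $P_0=\prod_{i=1}^{r_0}(1+x_it)$ and $P_1=\prod_{i=1}^{r_1}(1+y_it)$, with complex $x_i,y_i$ which may be zero. Taking logarithms, we obtain
\[
\Psi(t)\equiv\sum_i\exp(x_it)-\sum_i\exp(y_it)\pmod{t^{d+1}} .
\]
By (\ref{psi}), $\Phi(\ell t)=n\exp(-t)+(1-\exp(-t))\Psi(t)$. Together with (\ref{dim}) this gives
\begin{equation}\label{expsum}
\Phi(s)\equiv n\exp(-s/\ell)+G(s)\pmod{s^{8m-4}},
\end{equation}
where $G$ is a sum of $2(r_0+r_1)\leq4m-2-2\delta$ terms of the form $\pm\exp(cs)$, $c\in\mathbb C$.

\medskip
(4) \emph{Uniqueness of $\ell$.} Suppose another rational curve has degree $\ell'=n+1-\delta'\leq n+1$, with $\ell'\neq\ell$. Then $\delta+\delta'\geq1$. By (\ref{expsum}), the function
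\[
n\exp(-s/\ell)-n\exp(-s/\ell')+G(s)-\widetilde G(s)
\]
vanishes to order at least $8m-4$ at $0$, where $\widetilde G$ is the sum belonging to $\ell'$. The difference $G-\widetilde G$ has at most $8m-6$ terms, so at most $8m-4$ distinct exponents occur. By the Vandermonde determinant, the total coefficient of each exponential is zero. But the coefficient of $\exp(-s/\ell)$ is at least $n-(8m-6)>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Propositions \ref{pp} and \ref{curves}, $X$ is Fano and all its rational curves have degree at least $n$. By (E), $X$ is $\CP^n$ or $Q^n$. If $n$ is even, then $4\leq n/2+1$, and Proposition \ref{pp} excludes nonzero primitive classes of type $(n/2,n/2)$. An even-dimensional quadric has such a class.

(2) By case (1) we may assume $m\geq3$. Then $n\geq m^3\geq m^2+7m-5$. Let $\delta$ be as in Proposition \ref{same}. The class $c_{n-1}$ is represented by a $1$-cycle, so $n+1-\delta$ divides $c_1c_{n-1}$. By Theorem \ref{hodge} and (D), it divides $n(n+1)^2$. Reducing modulo $n+1-\delta$, we get
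\begin{equation}\label{divis}
(n+1-\delta)\mid\delta^2(\delta-1).
\end{equation}
If $\delta\geq2$, then $0<\delta^2(\delta-1)\leq\delta^3-\delta<n+1-\delta$, which contradicts (\ref{divis}). So $\delta\leq1$, and (E) applies. Even-dimensional quadrics are excluded by Theorem \ref{hodge}.

Finally, let $\cR$ be $2m$-positive with $m=\lfloor n^{1/3}\rfloor$. Then so is $\cS$. If $m\leq2$ we are in case (1). If $m\geq3$, then $2m\leq3n/8$ and we are in case (2).
\end{proof}

The same proof gives the density statement in Remark \ref{remark}. It works whenever $m^2+7m-5\leq n$, unless (\ref{divis}) has a solution with $2\leq\delta\leq\sqrt n$. An exceptional $n$ is determined by $\delta$ and a divisor of $\delta^2(\delta-1)$. By the divisor bound, there are $O_\epsilon(Y^{1/2+\epsilon})$ exceptional $n\leq Y$.

\section{Proof of Corollary \ref{conv}}

By Proposition \ref{pp}, we can scale $\omega$ so that $[\omega]=[\mathrm{Ric}(\omega)]$. By Theorem \ref{main}, $X$ is $\CP^n$ or $Q^n$, and so it carries a symmetric K\"ahler-Einstein metric.

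We apply a theorem announced by Perelman and proved by Tian and Zhu \cite{TZ}: on a Fano manifold with a K\"ahler-Einstein metric, the normalized flow from any initial metric in the anticanonical class converges to that metric in the Cheeger-Gromov sense. For even $n$ the limit is the Fubini-Study metric, whose $\cS$ is a positive multiple of the identity. The convergence is smooth up to diffeomorphisms, so $\cS$ is positive for large $t$. \qed

\section{Proof of Theorem \ref{example}}

We choose a curvature tensor, realize it by a local metric, and glue this metric into $\CP^n$. The gluing uses a standard logarithmic cutoff (compare \cite{BH}).

\medskip
(1) \emph{The tensor.} Let $J=\{3,\dots,k+1\}$, and let $\Lambda$ be large. Define a symmetric matrix $K$ by $K_{12}=K_{21}=-1$, by $K_{ij}=3$ for all other $i\neq j$, and by
\[
K_{ii}=3+\tfrac2{k-2}\quad(i\in J),\qquad K_{ii}=\Lambda\quad(i\notin J).
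\]
Put $R^0_{i\bar ij\bar j}=R^0_{i\bar jj\bar i}=K_{ij}$, with all other components zero. Then
\[
\cR^0(\xi,\xi)=\sum_{i,j}K_{ij}\xi_{ii}\xi_{jj}+\sum_{i\neq j}K_{ij}|\xi_{ij}|^2 .
\]
Let $\Pi\subset\fh_0$ be spanned by the matrices supported in the entries $(1,2),(2,1)$ and the traceless diagonal matrices supported in $J$. It is an invariant subspace of dimension $k$. The eigenvalues on it are $-1$ twice and $\frac2{k-2}$ with multiplicity $k-2$. For large $\Lambda$ all other eigenvalues are at least $3$.

Write $\tr_\Pi$ for the trace on $\Pi$. Then $\Sigma_k(\cR^0)=\Sigma_k(\cS^0)=\tr_\Pi\cR^0=0$. Because of the spectral gap, $\Sigma_k$ is smooth near $\cS^0$, and for small $E$,
\begin{equation}\label{pert}
\Sigma_k(\cS^0+E)\geq\tr_\Pi E-C|E|^2 .
\end{equation}
For the tensor $F$ of (\ref{evol}) formed from $R^0$, we have $F_{1\bar12\bar2}=(K^2)_{12}-K_{12}^2$. The components $F_{i\bar ij\bar j}$ with $i,j\in J$ do not involve $\Lambda$. So $\tr_\Pi F=-4\Lambda+O(1)$. Fix $\Lambda$ so large that also $\tr_\Pi F<-n$.

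\medskip
(2) \emph{The local metric.} Consider the potential
\[
\phi_1=|z|^2-\tfrac14R^0_{i\bar jk\bar l}z_i\bar z_jz_k\bar z_l+P(z),
\]
where $P$ is a real homogeneous polynomial of degree $6$. Let $\cR^1(z)$ be its curvature operator in the unitary frame obtained by radial parallel transport. It is even in $z$, and $\cR^1(0)=\cR^0$.

By (\ref{curv}), the quadratic part of $\tr_\Pi\cR^1$ is $f_0+\mathcal LP$. Here $f_0$ does not depend on $P$, and $\mathcal L=-\sum_\xi(\xi_{ij}\partial_i\partial_{\bar j})^2$, summed over an orthonormal basis of $\Pi$. The operator $\mathcal L$ maps sextics onto quadratics, because its adjoint for the Fischer inner product is multiplication by a nonzero polynomial. So we can choose $P$ with
\begin{equation}\label{local}
\tr_\Pi\cR^1(z)=|z|^2+O(|z|^4).
\end{equation}
In particular $\tr_\Pi\Delta\cR^1=n$ at the origin.

\medskip
(3) \emph{Gluing.} Let $\epsilon,r>0$ be small, and put $u=|z|^2$. Define
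\[
s=\frac{u^2}{u^2+r^{10}},\qquad w(u)=\epsilon s,\qquad H''=w,\quad H(0)=H'(0)=0 .
\]
The derivatives of $H(|z|^2)$ of order $i\leq4$ are $O(w|z|^{4-i})$, uniformly in $\epsilon$ and $r$. The tensor $\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}H(|z|^2)$ corresponds to the form
\[
\mathcal W(\xi,\xi)=w\big((\tr\xi)^2+|\xi|^2\big)+2w'\big((\tr\xi)\,z^*\xi z+|\xi z|^2\big)+w''(z^*\xi z)^2 .
\]
We have $w'\geq0$ and $2uw'+u^2w''=2w(1-s)(3-4s)\geq-w/8$. Also $(z^*\xi z)^2\leq u|\xi z|^2\leq u^2|\xi|^2$. Hence
\begin{equation}\label{cushion}
\mathcal W(\xi,\xi)\geq\tfrac78w|\xi|^2\qquad(\xi\in\fh_0).
\end{equation}

Fix a smooth $\chi_0:\mathbb R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Put $\chi=\chi_0(\log|z|/\log r)$. Its derivatives of order $i\geq1$ are $O(|z|^{-i}/|\log r|)$. With $\phi_0=\log(1+|z|^2)$, define
\[
\phi=\phi_0+\chi\cdot\big(\phi_1-H(|z|^2)-\phi_0\big).
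\]
For small $r$ this gives a K\"ahler metric on $\CP^n$ which is Fubini-Study outside $\{|z|\leq r\}$.

On $\{|z|\leq r^2\}$, orthonormalize the frame of step (2). Then (\ref{curv}) gives $\cR=\cR^1+\mathcal W+O(wu)$. By (\ref{pert}), (\ref{local}) and (\ref{cushion}),
\[
\Sigma_k(\cS)\geq u+\tfrac78kw-C(u+w)^2,
\]
with $C$ independent of $\epsilon$ and $r$. This is positive for $z\neq0$ when $\epsilon$ and $r$ are small. Fix such an $\epsilon<1$.

On $\{r^2\leq|z|\leq r\}$ we have $s\to1$ uniformly as $r\to0$. Hence
\begin{equation}\label{neck}
\cR=\chi\cR^0+(1-\chi+\epsilon\chi)\cR^{FS}+o(1),\qquad \cR^{FS}(\xi,\xi)=(\tr\xi)^2+|\xi|^2 .
\end{equation}
So $\Sigma_k(\cS)\geq k\epsilon+o(1)>0$ there. Thus $\cS$ is $k$-non-negative everywhere and $k$-positive away from the origin.

\medskip
(4) \emph{The flow.} Since $H(|z|^2)=O(|z|^8)$, the potentials $\phi$ and $\phi_1$ have the same $6$-jet at the origin. There (\ref{evol}) gives
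\[
\partial_t\big|_{t=0}\tr_\Pi\cR=n+\tr_\Pi F<0 .
\]
So $\Sigma_k(\cS)\leq\tr_\Pi\cR<0$ at the origin for all small $t>0$.

For the last assertion of the theorem, take $k=3$ and replace $w$ by the constant $\epsilon$. Then (\ref{neck}) holds on the whole ball $\{|z|\leq r\}$, so $\cR$ is $3$-positive for small $r$. At the origin, $R_{1\bar12\bar2}=-1+\epsilon<0$. \qed

{\small
\begin{thebibliography}{99}

\bibitem{AC} C. Araujo, A.-M. Castravet. Polarized minimal families of rational curves and higher Fano manifolds. \emph{Amer. J. Math.} 134 (2012).

\bibitem{Ba} S. Bando. On the classification of three-dimensional compact Kaehler manifolds of nonnegative bisectional curvature. \emph{J. Differential Geom.} 19 (1984).

\bibitem{BH} C. B\"ar, B. Hanke. Local flexibility for open partial differential relations. \emph{Comm. Pure Appl. Math.} 75 (2022).

\bibitem{BV} W. Barth, A. Van de Ven. A decomposability criterion for algebraic 2-bundles on projective spaces. \emph{Invent. Math.} 25 (1974).

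\bibitem{BNPSW} K. Broder, J. Nienhaus, P. Petersen, J. Stanfield, M. Wink. Vanishing theorems for Hodge numbers and the Calabi curvature operator. arXiv:2503.06870.

\bibitem{Ca} H. D. Cao. Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on compact K\"ahler manifolds. \emph{Invent. Math.} 81 (1985).

\bibitem{HC} H. Chen. Pointwise $1/4$-pinched 4-manifolds. \emph{Ann. Global Anal. Geom.} 9 (1991).

\bibitem{Ch} X. X. Chen. On K\"ahler manifolds with positive orthogonal bisectional curvature. \emph{Adv. Math.} 215 (2007).

\bibitem{CL} X. X. Chen, H. Li. The K\"ahler-Ricci flow on K\"ahler manifolds with 2 traceless bisectional curvature operator. arXiv:math/0503645.

\bibitem{DH} T. Dedieu, A. H\"oring. Numerical characterisation of quadrics. \emph{Algebr. Geom.} 4 (2017).

\bibitem{GZ} H. L. Gu, Z. H. Zhang. An extension of Mok's theorem on the generalized Frankel conjecture. \emph{Sci. China Math.} 53 (2010).

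\bibitem{Ha1} R. Hamilton. Three-manifolds with positive Ricci curvature. \emph{J. Differential Geom.} 17 (1982).

\bibitem{Ha2} R. Hamilton. Four-manifolds with positive curvature operator. \emph{J. Differential Geom.} 24 (1986).

\bibitem{Ko} J. Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem{LOY} D. Li, W. Ou, X. Yang. On projective varieties with strictly nef tangent bundles. \emph{J. Math. Pures Appl.} 128 (2019).

\bibitem{LW} A. Libgober, J. Wood. Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types. \emph{J. Differential Geom.} 32 (1990).

\bibitem{Mi} Y. Miyaoka. Numerical characterisations of hyperquadrics. \emph{Adv. Stud. Pure Math.} 42 (2004).

\bibitem{Mok} N. Mok. The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature. \emph{J. Differential Geom.} 27 (1988).

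\bibitem{Mo} S. Mori. Projective manifolds with ample tangent bundles. \emph{Ann. of Math.} 110 (1979).

\bibitem{NWZ} L. Ni, Q. Wang, F. Zheng. Manifolds with positive orthogonal Ricci curvature. \emph{Amer. J. Math.} 143 (2021).

\bibitem{PW} P. Petersen, M. Wink. Vanishing and estimation results for Hodge numbers. \emph{J. Reine Angew. Math.} 780 (2021).

\bibitem{PS} D. H. Phong, J. Sturm. On the K\"ahler-Ricci flow on complex surfaces. arXiv:math/0407232.

\bibitem{TZ} G. Tian, X. Zhu. Convergence of K\"ahler-Ricci flow. \emph{J. Amer. Math. Soc.} 20 (2007).

\bibitem{TZo} Z. Tian, H. R. Zong. One-cycles on rationally connected varieties. \emph{Compos. Math.} 150 (2014).

\bibitem{Wil} B. Wilking. A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities. \emph{J. Reine Angew. Math.} 679 (2013).

\bibitem{Wi} M. Wink. A vanishing result for harmonic $(n-1,1)$-forms. arXiv:2609.11665.

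\end{thebibliography}}
\end{document}
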